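\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}_h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{\bf Exact convergence rate of the Euler scheme for the SABR model with application to the mass at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine how fast the Euler scheme converges in law to the SABR model with absorption at zero, for every exponent $\beta\in(0,1)$, every correlation in $(-1,1)$ and every volatility of volatility. At a fixed time, the total variation error has exact order $h^{1/(2(1-\beta))}$ if $\beta\le 1/2$ and $h\log(1/h)$ if $\beta>1/2$. The upper bounds extend to measurable payoffs with polynomial growth. For $\beta>1/2$ we identify the term that produces the logarithm. This gives the leading error in the absorption probability, first order convergence for vanilla and digital options, and a reweighting that is of first order for all these payoffs. The CEV process is included as a special case.
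\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the bias of Monte Carlo simulation in the SABR model of Hagan, Kumar, Lesniewski and Woodward \cite{hklw}, a standard model for interest rate smiles. The forward price $X$ and its volatility $Y$ solve
\begin{equation}\label{sabr}
dX_t=Y_tX_t^\beta\,dW_t,\qquad dY_t=\nu Y_t\,dZ_t,\qquad d\langle W,Z\rangle_t=\rho\,dt,
\end{equation}
where $X_0=x_0>0$, $Y_0=y_0>0$, $\beta\in(0,1)$, $\nu\ge0$ and $|\rho|<1$. The price is absorbed at $\tau=\inf\{t:X_t=0\}$, so the law of $X_T$ has an atom, known as the mass at zero (see \cite{ghj}). For $\nu=0$ one recovers the driftless CEV process. The basic simulation method samples $Y$ exactly and applies the Euler scheme to $X$: with $h=T/N$ and $t_n=nh$,
\begin{equation}\label{euler}
X^h_0=x_0,\qquad X^h_{n+1}=\big(X^h_n+Y_{t_n}(X^h_n)^\beta(W_{t_{n+1}}-W_{t_n})\big)^+ .
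\end{equation}
The bias of \eqref{euler} has motivated many alternatives, such as low-bias schemes \cite{cow,chk}, exact simulation \cite{exact} and finite elements \cite{hr}. To our knowledge, however, no weak rate of convergence has been proved for \eqref{euler}, even when $\nu=0$.

The classical first order results \cite{tt,bt,guyon} need smooth coefficients. For killed diffusions that are nondegenerate at the boundary, the order is $1/2$ \cite{gobet,gm}. The results of \cite{bd,mn} on fractional power coefficients assume a positive drift at $0$, which prevents absorption. Wang and Deng \cite{wd} obtain a rate for smooth test functions and $\beta<1/2$, but for the process on the whole line that passes through $0$. The closest works are on the CEV process with $\beta\ge1/2$. Abramov, Klebaner and Liptser \cite{akl} prove weak convergence of the Euler scheme, without a rate. Chigansky and Klebaner \cite{ck} prove convergence of the hitting time of a small positive level depending on $h$, again without a rate, and leave open the convergence of the absorption time itself. See also \cite{ku} for exit times of coin tossing schemes.

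We find the exact rate. If $d_h$ is the total variation distance between the laws of $(X^h_N,Y_T)$ and $(X_T,Y_T)$, then
$$
d_h\asymp h^{\frac1{2(1-\beta)}}\quad\text{for }\beta\le\tfrac12,
\qquad\qquad
d_h\asymp h\log\tfrac1h\quad\text{for }\beta>\tfrac12 .
$$
Thus $\beta=1/2$ is the only exponent for which the scheme is of first order in total variation. For $\beta>1/2$ we also prove that
$$
\P(X^h_N=0)-\P(X_T=0)=\frac{\beta(1+2\beta)}{2(1-\beta)}\,\phi(T)\,h\log\frac1h+O(h),
$$
where $\phi>0$ is the density of $\tau$. For $\beta\le1/2$ we obtain the exact order but not a leading constant.

In the first part (Section \ref{sect-rate}) we prove the upper bounds by stability and consistency, in the manner of Lax and Richtmyer \cite{lax}. A probabilistic version of this technique, which combines local moment expansions with regularity up to a degenerate boundary, is used in \cite{bct} for the Heston and Bates models. Here the payoffs are only measurable and the solutions are singular at $0$, so we work with the forward equation. The local error is large near the boundary, but it is damped because the scheme is unlikely to survive from there. Two cancellations make the estimates sharp. For $\beta>1/2$, an explicit corrector removes the most singular part of the local error. For $\beta=1/2$ and frozen volatility, the killed scheme leaves the Lebesgue measure exactly invariant.

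In the second part (Section \ref{sect-appl}) we prove the matching lower bounds and derive the consequences for option prices. The expansion of the SABR density at $0$ on which the analysis rests is proved in Section \ref{sect-reg}, and the survival estimate in Appendix \ref{app-stab}. Besides standard parabolic theory \cite{friedman,lieberman}, the only external input is Guyon's theorem \cite{guyon} on uniformly elliptic Euler schemes.

\section{Notation}\label{sect-notation}

$\bullet$ We set
$$
a=\frac1{1-\beta}>1,\qquad c_\beta=\frac{\beta(1+2\beta)}2,\qquad \ell_b=\frac b{2a}\Big(\frac ba-1\Big).
$$
Note that $\ell_a=0$, $\ell_{a+1/2}>0$ and $\ell_{a-1}<0$. The positive constants $C,c$, and those in $O(\cdot)$ and $\asymp$, may depend on the model, on $T$ and on the exponents of the weights, but not on $h$, $n$, the payoff or the point. The step $h\le1$ is always assumed small enough.

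\smallskip

$\bullet$ Both \eqref{sabr} and \eqref{euler} are invariant under $(X,Y)\mapsto(y_0^{-a}X,y_0^{-1}Y)$, so we take $y_0=1$. Then $Y_t=e^{\nu\zeta_t}$ with $\zeta_t=Z_t-\nu t/2$. We work with the pair $(X,\zeta)$, which is elliptic on $\Oo=(0,\infty)\times\R$ also when $\nu=0$, and starts from $w_0=(x_0,0)$. At a point $w=(x,\zeta)\in\Oo$ we write
$$
y=e^{\nu\zeta},\qquad z=\frac{x^{1-\beta}}y,\qquad r=z\wedge1,\qquad \Lambda=(1+z)e^{|\zeta|}.
$$
Thus $x=(yz)^a$, $x^{1-2\beta}=(yz)^{2-a}$ and $dx\,d\zeta=ay^az^{a-1}dz\,d\zeta$. We also set $z_T=X_T^{1-\beta}/Y_T$.

\smallskip

$\bullet$ $\mu_t$ and $\mu_n^h$ are the restrictions to $\Oo$ of the laws of $(X_t,\zeta_t)$ and $(X^h_n,\zeta_{t_n})$. The formal adjoint of the generator is
$$
L^*u=\tfrac12\partial_x^2(y^2x^{2\beta}u)+\rho\,\partial_x\partial_\zeta(yx^\beta u)+\tfrac12\partial_\zeta^2u+\tfrac\nu2\partial_\zeta u .
$$
With $(G,\eta)=(W_h,Z_h-\nu h/2)$, the kernel of the killed scheme is
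$$
Q\varphi(x,\zeta)=\E\big[\varphi(x+yx^\beta G,\zeta+\eta);\ G>-z\big].
$$
Its adjoint $Q^*$ acts on measures and on densities, and $\mu^h_{n+1}=Q^*\mu^h_n$. For a signed measure on $\Oo$ we set $\|\mu\|_m=\int\Lambda^md|\mu|$.

\smallskip

$\bullet$ Let $D=x\partial_x$. Then $D$ commutes with $\partial_\zeta$, $Dz=z/a$ and $\partial_\zeta z=-\nu z$. For $\omega>0$ we write $u\prec\omega$ if for all $i,j,k$ there is $C$ such that $|D^i\partial_\zeta^j\partial_t^ku|\le C\omega$ for $t\le T$. When $u$ depends on $h$, the constants must not.

\smallskip

$\bullet$ $\mathcal F_m$ is the set of Borel functions $f$ on $[0,\infty)\times(0,\infty)$ with $|f(x,y)|\le(1+x+y+1/y)^m$. We put
$$
\hat f(x,y)=f(x,y)-f(0,y),\qquad \err(f)=\E f(X^h_N,Y_T)-\E f(X_T,Y_T),
$$
and $d_h=\sup_{|f|\le1}|\err(f)|$.

\section{Convergence rate of the Euler scheme}\label{sect-rate}

This section is devoted to the following result.

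\begin{theorem}\label{main}
For every $m\ge0$ there exist $\bar h,C>0$ such that the following holds for all $h<\bar h$ and $f\in\mathcal F_m$.
\begin{itemize}
\item[$(i)$] If $\beta\le1/2$, then $|\err(f)|\le Ch^{a/2}$.
\item[$(ii)$] If $\beta>1/2$, then
$$
\Big|\err(f)+c_\beta h\,\E\big[\hat f(X_T,Y_T)\,z_T^{-2};\ z_T\ge\sqrt h\,\big]\Big|\le Ch .
$$
\end{itemize}
\end{theorem}

Since $Y$ is sampled exactly, $\err(f)=\int_\Oo\hat f\,d(\mu^h_N-\mu_T)$. Moreover $|\hat f|\le C\Lambda^{m'}$ for some $m'$ depending on $m$. So the task is to estimate $\mu^h_N-\mu_T$ in all the norms $\|\cdot\|_m$.

\subsection{Regularity, stability and consistency}

We start with the behaviour of the exact law near the boundary. The proof is postponed to Section \ref{sect-reg}.

\begin{proposition}\label{prop-reg}
For $t>0$ the measure $\mu_t$ has a density $p_t$. Extended by $0$ for $t\le0$, it solves $(\partial_t-L^*)p=\delta_{(0,w_0)}$ in $\R\times\Oo$ and is smooth away from $(0,w_0)$. There exist $z_*>0$ and a smooth function $\kappa(t,\zeta)$, positive for $t>0$, such that for every $m$:
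\begin{itemize}
\item[$(i)$] $p\prec z^{2-a}\Lambda^{-m}$ outside any fixed neighbourhood of $w_0$;
\item[$(ii)$] $\kappa\prec e^{-m|\zeta|}$, and $p-\kappa x^{1-2\beta}\prec z^{3-a}e^{-m|\zeta|}$ on $\{z\le z_*\}$;
\item[$(iii)$] on $(0,\infty)$, the law of $\tau$ has the density $\phi(t)=\frac12\int_\R y^2\kappa(t,\zeta)\,d\zeta>0$.
\end{itemize}
\end{proposition}

At time $T$ the density is also bounded near $w_0$. Hence, for every Borel $\varphi\ge0$,
\begin{equation}\label{zdensity}
\int_\Oo\Lambda^m\varphi(z)\,d\mu_T\le C\int_0^\infty\varphi(z)\,\frac{z\,dz}{(1+z)^3}.
\end{equation}

Stability takes the form of a survival estimate, proved in Appendix \ref{app-stab}. Set
$$
\Theta_t=\Big(1\wedge\frac{z+\sqrt h}{\sqrt t}\Big)^a .
$$

\begin{proposition}\label{prop-stab}
For every $m\ge0$ there exist $m'$ and $C$ such that, for $0\le k\le N$,
$$
Q^k1\le C\,\Theta_{(k+1)h}\qquad\text{and}\qquad Q^k\Lambda^m\le C\Lambda^{m'}\Theta_{(k+1)h}.
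$$
\end{proposition}

We now expand one step of the scheme. Put $\mathcal Bu=\frac18\partial_x^4(y^4x^{4\beta}u)$.

\begin{lemma}\label{lem-cons}
Let $\omega=z^b(1+z)^{-l}e^{-m|\zeta|}$, with $b\in\R$ and $l,m\ge0$.
\begin{itemize}
\item[$(i)$] Suppose that $u$ is smooth and $|D^i\partial_\zeta^ju|\le\omega$ on $\Oo$ for $i+j\le6$. Then, on $\{z\ge\sqrt h\}$,
$$
Q^*u=u+hL^*u+h^2\mathcal Bu+O\big((h^2r^{-3}+h^3r^{-6})\,\omega\big).
$$
In particular, $Q^*u-u-hL^*u=O(h^2r^{-4}\omega)$ there.
\item[$(ii)$] Suppose in addition that $\beta=1/2$, $b=l=0$ and $u$ does not depend on $x$. Then $Q^*u-u-hL^*u=O(h^2r^{-3}\omega)$ on $\{z\ge\sqrt h\}$, and $Q^*u-u=O(\sqrt h\,\omega)$ on $\Oo$.
\item[$(iii)$] If $u$ is Borel and $|u|\le ze^{-m|\zeta|}$, then $|Q^*u|\le C\sqrt h\,e^{-m|\zeta|}$ on $\{z\le2\sqrt h\}$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: a formula for $Q^*$.} The map $\lambda\mapsto(1-\lambda)\lambda^{-\beta}$ is a decreasing diffeomorphism from $(0,\infty)$ onto $\R$. Denote its inverse by $\lambda(v)$. For fixed $(G,\eta)$, every point $(x,\zeta)\in\Oo$ has exactly one preimage under one step of the scheme, namely
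$$
\tilde w=(x\lambda(v),\zeta-\eta),\qquad\text{where } v=\theta e^{-\nu\eta},\quad\theta=G/z .
$$
The Jacobian of the inverse map is $J(v)=\lambda(v)/(\beta+(1-\beta)\lambda(v))\in(0,a)$. Therefore
\begin{equation}\label{Qstar}
Q^*u(x,\zeta)=\E H(\theta,\eta),\qquad H(\theta,\eta)=u\big(x\lambda(v),\zeta-\eta\big)J(v).
\end{equation}
The function $\xi=\log\lambda$ solves $\xi'=-e^{\beta\xi}/(\beta+(1-\beta)e^\xi)$. It follows that $\xi'$ and $J$ are bounded, together with all their derivatives. Also $|\xi(v)|\le C\log(2+|v|)$. So, under the assumption of $(i)$, the derivatives of $H$ up to order $6$ are bounded by
\begin{equation}\label{Hbound}
C\omega(w)(1+|\theta|)^Ce^{C|\eta|}.
\end{equation}
Write $H_w$ to stress the dependence on the point. For $\varphi\in C_c^\infty(\Oo)$ and fixed $(G,\eta)$ we have $\int\varphi(w)H_w(G/z,\eta)\,dw=\int u(w)\varphi(x+yx^\beta G,\zeta+\eta)\,dw$. Differentiation at $(G,\eta)=0$ gives
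\begin{equation}\label{Hder}
z^{-i}\partial_\theta^i\partial_\eta^jH(0,0)=(-1)^{i+j}\partial_x^i\partial_\zeta^j(y^ix^{i\beta}u).
\end{equation}

\textbf{Step 2: proof of $(i)$.} For $z\ge\sqrt h$, every $L^q$ norm of $|\theta|+|\eta|$ is $O(\sqrt h/r)$. Write $H(\theta,\eta)=H(\theta,0)+\eta\tilde H(\theta,\eta)$ and expand $\tilde H$ to second order. By \eqref{Hbound}, the remainder contributes $O(h^2r^{-3}\omega)$. We have $\E\eta=-\nu h/2$, $\E\theta\eta=\rho h/z$ and $\E\eta^2=h+O(h^2)$, and the third order moments are $O(h^2r^{-2})$. By \eqref{Hder},
\begin{equation}\label{split}
Q^*u=u+hL^*u+\Big[\E H(\theta,0)-H(0,0)-\frac h{2z^2}\partial_\theta^2H(0,0)\Big]+O(h^2r^{-3}\omega).
\end{equation}
The odd moments of $\theta$ vanish and $\E\theta^4=3h^2z^{-4}$. Hence the bracket equals $h^2\mathcal Bu+O(h^3r^{-6}\omega)$. Since $\mathcal Bu=O(z^{-4}\omega)$, this proves $(i)$.

\textbf{Step 3: proof of $(ii)$ and $(iii)$.} If $\beta=1/2$, then $J(v)=1-v/\sqrt{4+v^2}$. So $J-1$ is odd, as in the classical Cauchy--Schl\"omilch substitution. For $u=u(\zeta)$ we get $H(\theta,0)=u(\zeta)J(\theta)$, so $\E H(\theta,0)=u(\zeta)$ and the bracket in \eqref{split} is zero. Moreover $vJ'(v)$ is bounded, so $|H(\theta,\eta)-H(\theta,0)|\le C|\eta|e^{C|\eta|}\omega$ for all $\theta$. This proves $(ii)$.

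Finally, the value $\tilde z$ of $z$ at $\tilde w$ satisfies $\tilde z^a(1+G/\tilde z)=(ze^{\nu\eta})^a$. Hence $\tilde z\le2|G|+2ze^{\nu\eta}$, and $(iii)$ follows from \eqref{Qstar}.
\end{proof}

\subsection{The singularity at time zero}

Near $(0,w_0)$ we compare with a uniformly elliptic model. Take $\chi_0,\chi,\chi_1\in C_c^\infty(\Oo)$ with values in $[0,1]$, such that $\chi_0=1$ near $w_0$, $\chi=1$ near $\operatorname{supp}\chi_0$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Let $\tilde\sigma\in C_b^\infty(\R^2)$ be bounded away from $0$ and equal to $yx^\beta$ near $\operatorname{supp}\chi_1$. Consider on $\R^2$ the diffusion
$$
d\tilde X_t=\tilde\sigma(\tilde X_t,\zeta_t)\,dW_t,\qquad d\zeta_t=dZ_t-\tfrac\nu2dt,
$$
started at $w_0$. Let $\tilde p_t$ be its density, extended by $0$ for $t\le0$. Let $\tilde Q$ be the kernel of its Euler scheme, $\tilde\mu_n^h$ the law of this scheme at step $n$, and $\tilde p^h_n$ its density for $n\ge1$.

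The coefficients are in $C_b^\infty$ and uniformly elliptic. By Guyon's theorem \cite[Theorem 6]{guyon}, for each multi-index $\alpha$ there exist $C,c>0$ such that, for $1\le n\le N$ and $w\in\R^2$,
\begin{equation}\label{guyon}
|\partial^\alpha\tilde p^h_n(w)|+h^{-1}|\partial^\alpha(\tilde p^h_n-\tilde p_{t_n})(w)|\le Ct_n^{-(|\alpha|+6)/2}e^{-c|w-w_0|^2/t_n}.
\end{equation}
Define
$$
R=p-\chi\tilde p,\qquad F=L^*(\chi\tilde p)-\chi L^*\tilde p,\qquad \sigma_n=\chi\tilde\mu^h_n .
$$
The function $F$ is supported in $\operatorname{supp}\nabla\chi$ and is smooth on $\R\times\Oo$. The Dirac masses cancel in the equation for $R$, which reads $(\partial_t-L^*)R=F$. So $R$ is smooth on all of $\R\times\Oo$, and $R_0=0$. Proposition \ref{prop-reg} then gives, on all of $\Oo$ and for every $m$,
\begin{equation}\label{Rbounds}
R\prec z^{2-a}\Lambda^{-m},\qquad R-\kappa x^{1-2\beta}\prec z^{3-a}e^{-m|\zeta|}.
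\end{equation}

\begin{lemma}\label{lem-start}
For every $m$ and $0\le n<N$,
$$
\|Q^*\sigma_n-\sigma_{n+1}-hF_{t_n}\|_m\le Ch^2,\qquad\|\sigma_N-\chi\tilde p_T\|_m\le Ch .
$$
\end{lemma}

\begin{proof}
The second bound follows from \eqref{guyon}. For the first, write $Q^*\sigma_n-\sigma_{n+1}=Q^*(\chi\tilde\mu^h_n)-\chi\tilde Q^*\tilde\mu^h_n$ and split $\tilde\mu^h_n$ according to $1=\chi_0+(\chi_1-\chi_0)+(1-\chi_1)$. For measures carried by $\operatorname{supp}\chi_1$, the operators $Q^*$ and $\tilde Q^*$ agree on $\Oo$.

The first and third pieces contribute $(1-\chi)Q^*(\chi_0\tilde\mu^h_n)$ and $-\chi\tilde Q^*((1-\chi_1)\tilde\mu^h_n)$. Each requires a step of length bounded below, so its norm is $O(e^{-c/h})$.

The second piece vanishes for $n=0$, and so does $F_0$. For $n\ge1$ it has density $q=(\chi_1-\chi_0)\tilde p^h_n$ and contributes $Q^*(\chi q)-\chi Q^*q$. By \eqref{guyon}, $q$ has fixed compact support and uniformly bounded derivatives. On $\{z<\sqrt h\}$ the contribution again has norm $O(e^{-c/h})$. On $\{z\ge\sqrt h\}$, Lemma \ref{lem-cons}$(i)$ with $b=4$ shows that it equals
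$$
h\big(L^*(\chi q)-\chi L^*q\big)+O(h^2\Lambda^{-l})
$$
for every $l$. Near $\operatorname{supp}\nabla\chi$ we have $q=\tilde p^h_n$. By \eqref{guyon}, replacing $\tilde p^h_n$ by $\tilde p_{t_n}$ there costs $O(h^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\psi$ be smooth, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Set
$$
\Psi_h=\begin{cases}\psi(z/\sqrt h)\,(1-c_\beta hz^{-2})&\text{if }\beta\ne1/2,\\ 1&\text{if }\beta=1/2,\end{cases}
\qquad u_t=\Psi_hR_t .
$$
We have $\Psi_h\prec1$, since it is a function of $z/\sqrt h$. Hence $u\prec\omega:=z^{2-a}\Lambda^{-l}$ for every $l$. Our approximation of $\mu^h_n$ is the measure $u_{t_n}+\sigma_n$, which equals $\delta_{w_0}$ for $n=0$. Define the local error
$$
\varepsilon_n=Q^*u_{t_n}-u_{t_{n+1}}+hF_{t_n}.
$$
By telescoping,
$$
\mu^h_N-u_T-\sigma_N=\sum_{n=0}^{N-1}(Q^*)^{N-n-1}\big(\varepsilon_n+Q^*\sigma_n-\sigma_{n+1}-hF_{t_n}\big).
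$$
Proposition \ref{prop-stab} and Lemma \ref{lem-start} give
\begin{equation}\label{lax}
\|\mu^h_N-u_T-\sigma_N\|_m\le Ch+C\sum_{k=1}^NI_k,\qquad I_k=\int_\Oo\Lambda^{m'}\Theta_{kh}\,|\varepsilon_{N-k}|\,dw .
\end{equation}
Below, $l$ is as large as needed.

\medskip
\noindent\textbf{Step 1. The local error for $\beta\ne1/2$.} Let $z>2\sqrt h$, so that $u=R-c_\beta hz^{-2}R$ near the point. We apply Lemma \ref{lem-cons}$(i)$ and Taylor's formula in time, and use the three relations
\begin{align*}
(L^*-\partial_t)R&=-F,\\
(L^*-\partial_t)(z^{-2}R)&=\tfrac12\partial_x^2(y^4x^{4\beta-2}R)+O(r^{-3}\omega),\\
\mathcal B(z^{-2}R)&=O(r^{-6}\omega).
\end{align*}
This yields
$$
\varepsilon_n=h^2\mathcal KR_{t_n}+O\big((h^2r^{-3}+h^3r^{-6})\omega\big),\qquad
\mathcal KR=\mathcal BR-\frac{c_\beta}2\partial_x^2(y^4x^{4\beta-2}R).
$$
The operator $\mathcal K$ is $z^{-4}$ times a polynomial in $D$. By the choice of $c_\beta$,
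$$
\mathcal Kx^{1-2\beta}=\Big(\frac{(1+2\beta)2\beta}8-\frac{c_\beta}2\Big)(2\beta-1)(2\beta-2)\,y^4x^{2\beta-3}=0 .
$$
So the second bound in \eqref{Rbounds} for $z\le1$, and the first for $z\ge1$, give $\mathcal KR=O(r^{-3}\omega)$.

Now let $z\le2\sqrt h$, where $F=0$. Since $u$ vanishes on $\{z\le\sqrt h\}$ and $a>1$, we have $|u|\le Ch^{(1-a)/2}ze^{-l|\zeta|}$ on $\Oo$, and Lemma \ref{lem-cons}$(iii)$ applies. Altogether,
\begin{equation}\label{loc1}
|\varepsilon_n|\le\begin{cases}C(h^2r^{-3}+h^3r^{-6})\,\omega&\text{if }z>2\sqrt h,\\ Ch^{(2-a)/2}e^{-l|\zeta|}&\text{if }z\le2\sqrt h.\end{cases}
\end{equation}

\medskip
\noindent\textbf{Step 2. The local error for $\beta=1/2$.} Here $a=2$ and $u=R=\kappa+(R-\kappa)$, with $R-\kappa\prec ze^{-l|\zeta|}$. For $2\sqrt h<z\le1$ we apply Lemma \ref{lem-cons}$(ii)$ to $\kappa$, and Lemma \ref{lem-cons}$(i)$ with $b=1$ to $R-\kappa$. For $z>1$ we apply Lemma \ref{lem-cons}$(i)$ to $R$. For $z\le2\sqrt h$, parts $(ii)$ and $(iii)$ show that $Q^*R_{t_n}=\kappa(t_n,\zeta)+O(\sqrt h\,e^{-l|\zeta|})$, and $R_{t_{n+1}}$ has the same form. Thus
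\begin{equation}\label{loc2}
|\varepsilon_n|\le\begin{cases}Ch^2r^{-3}\omega&\text{if }z>2\sqrt h,\\ C\sqrt h\,e^{-l|\zeta|}&\text{if }z\le2\sqrt h.\end{cases}
\end{equation}

\medskip
\noindent\textbf{Step 3. Summing the local errors.} Recall that $\omega\,dw=ay^az\Lambda^{-l}dz\,d\zeta$. Put $t=kh$ and $a'=a\wedge3$. The region $z>1$ contributes $O(h^2)$ to $I_k$. Since $a>1$ and $a'<4$,
$$
h^2\int_{\sqrt h}^1z^{-2}\Theta_t\,dz\le Ch^2t^{-1/2},\qquad
h^3\int_{\sqrt h}^1z^{-5}\Theta_t\,dz\le Ch^3t^{-a'/2}\int_{\sqrt h}^\infty z^{a'-5}dz\le Chk^{-a'/2}.
$$
On $\{z\le2\sqrt h\}$ we have $\Theta_t\le Ck^{-a/2}$, and $\int_0^{2\sqrt h}z^{a-1}dz=Ch^{a/2}$. Hence \eqref{loc1} and \eqref{loc2} give
$$
I_k\le Ch^{3/2}k^{-1/2}+Chk^{-a'/2}\quad(\beta\ne1/2),\qquad I_k\le Ch^{3/2}k^{-1/2}\quad(\beta=1/2).
$$
As $N=T/h$, the right side of \eqref{lax} is $O(h^{a/2})$ if $a<2$, and $O(h)$ if $a\ge2$.

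\medskip
\noindent\textbf{Step 4. Conclusion.} We have
$$
u_T+\sigma_N-\mu_T=(\Psi_h-1)R_T+(\sigma_N-\chi\tilde p_T),
$$
and the last term has norm $O(h)$. This settles the case $\beta=1/2$. For $\beta\ne1/2$, consider
$$
(\Psi_h-1)R_T+c_\beta hz^{-2}\I_{\{z\ge\sqrt h\}}\,p_T .
$$
It is $O(p_T)$ on $\{z\le2\sqrt h\}$ and equals $c_\beta hz^{-2}\chi\tilde p_T$ elsewhere. By \eqref{zdensity}, its norm is $O(h)$. This proves $(ii)$. For $\beta<1/2$, it remains to note that $hz^{-2}\I_{\{z\ge\sqrt h\}}p_T$ has norm $O(h\log(1/h))=O(h^{a/2})$, again by \eqref{zdensity}. \qed

\section{An application: exact rates, option prices and the mass at zero}\label{sect-appl}

We now show that Theorem \ref{main} cannot be improved. We begin with $\beta\le1/2$, where the error is already visible in the mean of the price.

\begin{theorem}\label{thm-low}
If $\beta\le1/2$, then
$$
d_h\asymp h^{\frac1{2(1-\beta)}}\qquad\text{and}\qquad\E X^h_N-\E X_T\asymp h^{\frac1{2(1-\beta)}} .
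$$
\end{theorem}

\begin{proof}
The upper bounds are in Theorem \ref{main}. Set $z^h_n=(X^h_n)^{1-\beta}/Y_{t_n}$.

\textbf{Step 1: visits near the boundary.} Let $\varrho\ge\sqrt h$. By Proposition \ref{prop-stab}, there is $k\le C\varrho^2/h$ such that either $k>N$, or the scheme started in $\{z\le\varrho\}$ survives $k$ steps with probability at most $1/2$. The strong Markov property gives
\begin{equation}\label{green}
\sum_{n<N}\P(0<z^h_n\le\varrho)\le C\varrho^2/h .
\end{equation}
By Theorem \ref{main} and Proposition \ref{prop-reg}$(iii)$, $\P(X^h_N=0)\to\P(\tau\le T)>0$. So there are $c_0,c_1>0$ such that, with probability at least $c_0$, some $n<N$ satisfies $z^h_n\ge\sqrt h>z^h_{n+1}$ and $Y_{t_n}\ge c_1$.

Let $M\ge2$. From a state with $z>M\sqrt h$, a step into $\{z<\sqrt h\}$ requires $G<-z/4$ or $\nu\eta>\log(3/2)$. This has probability $O(h^2z^{-4}+h^2)$. Applying \eqref{green} with $\varrho=2^jM\sqrt h$, $j\ge1$, we see that the expected number of such steps is at most $C(M^{-2}+h)$. We fix $M$ large and obtain
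\begin{equation}\label{visits}
\sum_{n<N}\P\big(\sqrt h\le z^h_n\le M\sqrt h,\ Y_{t_n}\ge c_1\big)\ge c_0/2 .
\end{equation}

\textbf{Step 2: the overshoot.} At a state of $\Oo$, the truncation in \eqref{euler} increases the conditional mean of the next value by
$$
\E(x+yx^\beta G)^-=y^az^{a-1}\,\E(z+G)^- .
$$
On the states counted in \eqref{visits}, this is at least $ch^{a/2}$. Hence $\E X^h_N\ge x_0+ch^{a/2}$. On the other hand $\E X_T\le x_0$, because $X$ is a nonnegative local martingale.

\textbf{Step 3: total variation.} Let $e=\mu^h_N-\mu_T$. Theorem \ref{main} gives $\int x^2d|e|\le Ch^{a/2}$, and $\int d|e|\le Cd_h$. (When $\nu=0$, we take here the marginal of $e$ in $x$.) By the Cauchy--Schwarz inequality,
$$
c^2h^a\le\Big(\int x\,de\Big)^2\le Cd_h\,h^{a/2}.\qedhere
$$
\end{proof}

For $\beta>1/2$, the rate depends on the behaviour of the payoff at $0$.

\begin{theorem}\label{thm-high}
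Let $\beta>1/2$.
\begin{itemize}
\item[$(i)$] One has $d_h\asymp h\log(1/h)$ and
$$
\P(X^h_N=0)-\P(X_T=0)=\frac{\beta(1+2\beta)}{2(1-\beta)}\,\phi(T)\,h\log\frac1h+O(h).
$$
\item[$(ii)$] Let $\gamma>0$. If $f$ and $x^{-\gamma}\hat f\,\I_{\{x>0\}}$ belong to $\mathcal F_m$, then $\err(f)=O(h)$. Up to scaling, this covers calls, puts and digital options with positive strike. For a put with small enough strike, the error has exact order $h$.
\item[$(iii)$] For $f\in\mathcal F_m$, set $f_h=f+c_\beta hz^{-2}\I_{\{z\ge\sqrt h\}}\hat f$. Then
$$
\E f_h(X^h_N,Y_T)-\E f(X_T,Y_T)=O(h).
$$
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ The bound $d_h\le Ch\log(1/h)$ follows from Theorem \ref{main} and \eqref{zdensity}. By Proposition \ref{prop-reg},
\begin{equation}\label{log}
\E\big[z_T^{-2};z_T\ge\sqrt h\,\big]=a\int_\R y^2\kappa(T,\zeta)\,d\zeta\int_{\sqrt h}^{z_*}\frac{dz}z+O(1)=a\,\phi(T)\log\frac1h+O(1).
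\end{equation}
Now apply Theorem \ref{main} to $f=\I_{\{x=0\}}$, for which $\hat f=-\I_{\{x>0\}}$. The lower bound on $d_h$ follows because $\phi(T)>0$.

$(ii)$ By \eqref{zdensity}, $\E[|\hat f(X_T,Y_T)|z_T^{-2};z_T>0]\le C$, so $\err(f)=O(h)$. For $f=(1-x/K)^+\in\mathcal F_0$, Theorem \ref{main} gives
$$
\liminf_{h\to0}h^{-1}\err(f)\ge c_\beta\,\E\big[(1\wedge X_T/K)\,z_T^{-2};z_T>0\big]-C,
$$
with $C$ independent of $K$. By \eqref{log} and monotone convergence, the right side tends to $\infty$ as $K\to0$.

$(iii)$ A fixed multiple of $f_h$ lies in $\mathcal F_m$, so Theorem \ref{main} applies to $f_h$. The terms linear in $c_\beta$ cancel, and the error is
$$
-c_\beta^2h^2\,\E\big[\hat f(X_T,Y_T)z_T^{-4};z_T\ge\sqrt h\,\big]+O(h).
$$
This is $O(h)$ by \eqref{zdensity}.
\end{proof}

\section{A regularity result for the SABR forward equation}\label{sect-reg}

Here we prove Proposition \ref{prop-reg}. The horizon $T$ is arbitrary, so we may enlarge it whenever needed.

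By It\^o's formula, $\mu_t(dw)\,dt$ solves $(\partial_t-L^*)p=\delta_{(0,w_0)}$ in the sense of distributions. As $L^*$ is elliptic with smooth coefficients in $\Oo$, $p$ is smooth away from $(0,w_0)$. By the strong maximum principle, it is positive for $t>0$. For $q\ge2$, the drift of $X^q$ is at most $CY^2X^{q-2/a}\le C(X^q+Y^{aq})$, so
\begin{equation}\label{moments}
\sup_{t\le T}\|\mu_t\|_m<\infty\qquad\text{for every }m.
\end{equation}
It is convenient to work with $g=yx^{2\beta}p$. Away from $(0,w_0)$ it solves $\partial_tg=\M g$, where
\begin{equation}\label{M}
\M=\tfrac12z^{-2}D(D-1)+\rho z^{-1}(D-\beta)\partial_\zeta+\tfrac12\partial_\zeta^2-\tfrac\nu2\partial_\zeta .
\end{equation}
This operator has no term of order zero. It commutes with $S=\partial_\zeta+a\nu D$, which is the derivative in $\zeta$ at fixed $z$.

Around a point $(t,w)$ consider the cylinder
$$
\mathcal C=\big\{\big(t+r^2u_0,\ x(1+ru_1/z),\ \zeta+ru_2\big):\ |u_0|<1,\ |u_1|,|u_2|<1/2\big\}.
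$$
On $\mathcal C$, each of $x,y,z,\Lambda$ is comparable to its value at $w$. In the variables $(u_0,u_1,u_2)$, the equation $\partial_tv=\M v$ is uniformly parabolic, and all derivatives of its coefficients are bounded, uniformly in $(t,w)$. By the interior estimates, every solution in $\mathcal C$ satisfies
\begin{equation}\label{interior}
|D^i\partial_\zeta^j\partial_t^kv(t,w)|\le C(1+z)^i\,r^{-j-2k}\,\frac1{|\mathcal C|}\int_{\mathcal C}|v| .
\end{equation}
If $w$ lies outside a suitable compact subset of $\Oo$, then $\mathcal C$ does not contain $(0,w_0)$. For such $w$, \eqref{moments}, Markov's inequality and \eqref{interior} give the crude bound
\begin{equation}\label{crude}
|D^i\partial_\zeta^j\partial_t^kg|\le Cr^{-n}\Lambda^{-m}\qquad\text{for every }m,
\end{equation}
with $n$ depending only on $a,j,k$. We choose $z_*\le1$ so small that \eqref{crude} holds on $\{z\le z_*\}$, and decrease it when necessary.

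To improve \eqref{crude} near the boundary we use barriers, in the coordinates $(t,z,\zeta)$. On the box
$$
B=\{t_0-\varrho\le t\le t_0,\ 0\le z\le z_*,\ |\zeta-\zeta_0|\le1\}
$$
put
$$
d=\Big(1+\frac{t-t_0}\varrho\Big)\big(1-(\zeta-\zeta_0)^2\big)\in[0,1],\qquad s=\frac zd .
$$
For real $n,b$ and $0<s\le1$, formula \eqref{M} gives
$$
(\M-\partial_t)(d^ns^b)=z^{-2}d^ns^b\,(\ell_b+O(s)).
$$
Recall that $\ell_a=0<\ell_{a+1/2}$. So there is $\delta\in(0,z_*)$, depending on $n$ and $\varrho$ but not on $(t_0,\zeta_0)$, such that
\begin{equation}\label{barrier}
\pm(\M-\partial_t)\big[d^n(s^a\pm s^{a+1/2})\big]>0\qquad\text{on }\Gamma=B\cap\{0<z<\delta d\}.
\end{equation}

\begin{lemma}\label{lem-bdry}
Let $\varrho=1$ and $n\ge0$. Let $v$ be continuous on $B$, with $v=0$ for $z=0$ and $|v|\le Kz^{-n}$. Suppose that $v$ is a classical solution of $\partial_tv=\M v$ wherever $v\ne0$. Then
$$
|v(t_0,z,\zeta_0)|\le CKz^a\qquad\text{for }z\le z_*,
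$$
with $C$ independent of $v$, $K$ and $(t_0,\zeta_0)$.
\end{lemma}

\begin{proof}
Let $\bar v=AKd^{-n}(s^a-s^{a+1/2})$. It is nonnegative on $\Gamma$ and is a strict supersolution by \eqref{barrier}. Where $z=\delta d>0$ we have $|v|\le K\delta^{-n}d^{-n}\le\bar v$, if $A$ is large. Along any sequence with $z\to0$ we have $v\to0$. So a positive supremum of $\pm v-\bar v$ would be attained at a point of $\Gamma$. There $v\ne0$, so the equation holds, and this contradicts \eqref{barrier}. Thus $|v|\le\bar v$ on $\Gamma$. Since $d(t_0,\zeta_0)=1$, the claim follows for $z<\delta$. For $z\ge\delta$ it follows from $|v|\le Kz^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-reg}]
\textbf{Step 1: decay at the boundary.} Let $\Oo_k\ni w_0$ be smooth, relatively compact domains increasing to $\Oo$. Let $p^k$ be the density of the process killed on leaving $\Oo_k$. It is the Dirichlet Green function of $\Oo_k$. Extended by $0$, it is continuous away from $(0,w_0)$, it solves the forward equation in $\Oo_k$, and $p^k\uparrow p$. By \eqref{crude}, Lemma \ref{lem-bdry} applies to $yx^{2\beta}p^k\le g$ with $K=Ce^{-m|\zeta_0|}$, uniformly in $k$. Letting $k\to\infty$, we get $g\le Cz^ae^{-m|\zeta|}$ on $\{z\le z_*\}$.

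\textbf{Step 2: derivatives.} Consider iterated difference quotients of $g$ in $t$, and in $\zeta$ at fixed $z$. They solve the same equation, and they vanish continuously at $z=0$ by Step 1. By \eqref{crude} they are $O(z^{-n}e^{-m|\zeta|})$, uniformly in the increments. Lemma \ref{lem-bdry} therefore gives $|S^j\partial_t^kg|\le Cz^ae^{-m|\zeta|}$. Each $S^j\partial_t^kg$ is again a solution, so \eqref{interior} gives the same bound for $D^iS^j\partial_t^kg$. Since $\partial_\zeta=S-a\nu D$,
\begin{equation}\label{gprec}
g\prec z^ae^{-m|\zeta|}\qquad\text{on }\{z\le z_*\}.
\end{equation}
Together with \eqref{crude} and the smoothness of $p$ on compact sets, this proves $(i)$.

\textbf{Step 3: the expansion.} By \eqref{M} and \eqref{gprec},
$$
D(D-1)g=z^2(2\partial_t-\partial_\zeta^2+\nu\partial_\zeta)g-2\rho z(D-\beta)\partial_\zeta g\prec z^{a+1}e^{-m|\zeta|}.
$$
Put $v=g/x$. Then $v\prec e^{-m|\zeta|}$ and $(D+1)Dv\prec ze^{-m|\zeta|}$, for every $m$. Since $Dv$ is bounded,
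$$
Dv(t,x,\zeta)=\int_0^1\big((D+1)Dv\big)(t,\lambda x,\zeta)\,d\lambda\prec ze^{-m|\zeta|}.
$$
Integrating once more, we find that $v$ has a smooth limit $v_0(t,\zeta)\prec e^{-m|\zeta|}$ as $x\to0$, and $v-v_0\prec ze^{-m|\zeta|}$. This is $(ii)$, with $\kappa=v_0/y$.

\textbf{Step 4: positivity of $\kappa$.} Fix $t_0>0$ and $\zeta_0$, and take $\varrho=t_0/2$. Harnack's inequality in the rescaled variables gives $g(t,z/2,\zeta)\ge c\,g(t-z^2,z,\zeta)$ for small $z$. We iterate it, starting from a level so small that the total time shift is below $t_0/4$. This yields $g\ge cz^n$ on $B$, for some $n\ge a$.

Let $\underline v=d^n(s^a+s^{a+1/2})$. It is a subsolution on $\Gamma$ by \eqref{barrier}, and it tends to $0$ as $z\to0$. Where $z=\delta d$ we have $g\ge c\underline v$. By the maximum principle, $g\ge c\underline v$ on $\Gamma$. Hence $g(t_0,z,\zeta_0)\ge cz^a$ for small $z$, and $\kappa(t_0,\zeta_0)>0$.

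\textbf{Step 5: the law of $\tau$.} Integrate the forward equation over $\{x>\epsilon\}$. The $\zeta$-derivatives integrate to zero, so
$$
\frac d{dt}\,\mu_t(x>\epsilon)=-\frac12\int_\R y^2\,\partial_x(x^{2\beta}p)(t,\epsilon,\zeta)\,d\zeta .
$$
By $(ii)$, the right side tends to $-\phi(t)$ as $\epsilon\to0$, locally uniformly in $t>0$. Since $\mu_t(\Oo)=\P(\tau>t)$, this proves $(iii)$.
\end{proof}

\appendix

\section{Survival estimates for the Euler scheme}\label{app-stab}

We prove Proposition \ref{prop-stab} by constructing a discrete supersolution. Fix $\gamma\in\R$, on which all constants may depend, and write $Q_\gamma\varphi=e^{-\gamma\zeta}Q(e^{\gamma\zeta}\varphi)$. Note that $Q_\gamma1\le\E e^{\gamma\eta}\le1+Ch$.

\medskip
\noindent\textbf{Step 1. Powers of $z$.} For $b>0$,
$$
Q_\gamma z^b=z^b\,\E\big[(1+G/z)_+^{b/a}\,e^{(\gamma-\nu b)\eta}\big].
$$
Put $\vartheta=\sqrt h/z$. The function $(1+\theta)_+^{b/a}$ differs from its cubic Taylor polynomial at $0$ by $O(\theta^4+|\theta|^{4+b/a})$ on all of $\R$. Therefore
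\begin{equation}\label{mono1}
Q_\gamma z^b=z^b\big(1+\ell_b\vartheta^2+O(h+h/z+\vartheta^4)\big)\qquad\text{if }z\ge\sqrt h .
\end{equation}
Since $z(1+G/z)_+^{1/a}\le z+|G|$, we also have, for every $M\ge1$,
\begin{equation}\label{mono2}
Q_\gamma z^b\le C_Mh^{b/2}\qquad\text{if }z\le M\sqrt h .
\end{equation}

\medskip
\noindent\textbf{Step 2. The supersolution.} For $h\le t\le T+h$, set $s=z/\sqrt t$, $\epsilon=\sqrt{h/t}=\vartheta s$ and
$$
U_t=s^a-s^{a+1/2}+s^{a+1}+\epsilon s^{a-1}+K\epsilon^a .
$$
Since $1-\sqrt s+s\ge3/4$, we have $U_t\ge\frac34s^a+K\epsilon^a$. We claim that $K\ge1$ and $\delta\in(0,1)$ can be chosen so that, for $h\le t\le T$,
\begin{equation}\label{super}
Q_\gamma U_t\le U_{t+h}\qquad\text{whenever }s\le\delta\text{ and }\epsilon\le\delta .
\end{equation}

Suppose first that $\vartheta\le1$ and $s\le1$. Replacing $t$ by $t+h$ multiplies each term of $U_t$ by $1+O(\epsilon^2)$. The quantities $\epsilon^2$, $h$ and $h/z$ are all $O(\vartheta^2s)$. Using \eqref{mono1}, $\ell_a=0$ and $\epsilon s^{a-1}=\vartheta s^a$, we obtain
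$$
Q_\gamma U_t-U_{t+h}\le\vartheta^2s^a\Big(-\ell_{a+1/2}\sqrt s-|\ell_{a-1}|\,\vartheta+C_0\vartheta^2+C_0(1+K)s\Big),
$$
where $C_0$ does not depend on $K$. Fix $M\ge1$ with $C_0/M\le|\ell_{a-1}|$. Then \eqref{super} holds for $z\ge M\sqrt h$, provided that $C_0(1+K)\sqrt\delta\le\ell_{a+1/2}$.

Suppose next that $z\le M\sqrt h$. Now the scheme is killed with probability bounded below. Indeed, for small $h$,
$$
Q_\gamma1\le\E[e^{\gamma\eta};G>-M\sqrt h]\le1-c_M
$$
with $c_M>0$. By \eqref{mono2}, $Q_\gamma U_t\le(C_M+K(1-c_M))\epsilon^a$. We fix $K\ge1\vee(2C_M/c_M)$ and get
$$
Q_\gamma U_t\le K(1-c_M/2)\epsilon^a\le K\epsilon^a(1+\epsilon^2)^{-a/2}\le U_{t+h}
$$
for $\epsilon\le\delta$, if $\delta$ is small. Choosing $\delta$ after $M$ and $K$ proves \eqref{super}.

Now let $V_t=1\wedge AU_t$. We take $A\ge1$ so large that $AU_{t+h}<1$ implies $s,\epsilon\le\delta$. At points where $V_{t+h}<1$ we use \eqref{super}, and elsewhere we use $Q_\gamma1\le1+Ch$. In both cases,
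\begin{equation}\label{V}
Q_\gamma V_t\le(1+Ch)V_{t+h}.
\end{equation}
Moreover $V_h=1$ and $c\Theta_t\le V_t\le C\Theta_t$. Iterating \eqref{V} with $\gamma=0$ gives the first estimate of Proposition \ref{prop-stab}.

\medskip
\noindent\textbf{Step 3. Polynomial weights.} Let $b=m\vee(a+2)$. By \eqref{mono1} and \eqref{mono2},
$$
Q_\gamma z^b\le z^b+Ch\big(z^b+(z+\sqrt h)^{b-2}\big)\le z^b+Ch\,(z^b+V_{t+h}),
$$
because $b-2\ge a$ and $t\le T$. Adding \eqref{V} and iterating, we obtain
$$
Q_\gamma^k(1+z^b)\le C\big(V_{(k+1)h}+z^b\big)\le C(1+z)^b\,\Theta_{(k+1)h}.
$$
Since $\Lambda^m\le C(e^{m\zeta}+e^{-m\zeta})(1+z^b)$, the choices $\gamma=\pm m$ give the second estimate, with $m'=b$. \qed

\addcontentsline{toc}{section}{References}
\small
\begin{thebibliography}{99}

\bibitem{akl} \textsc{V. Abramov, F. Klebaner, R. Liptser}, The Euler--Maruyama approximations for the CEV model, \textit{Discrete Contin. Dyn. Syst. Ser. B}, \textbf{16} (2011), pp. 1--14.

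\bibitem{bt} \textsc{V. Bally, D. Talay}, The law of the Euler scheme for stochastic differential equations I, \textit{Probab. Theory Related Fields}, \textbf{104} (1996), pp. 43--60.

\bibitem{bd} \textsc{M. Bossy, A. Diop}, Weak convergence analysis of the symmetrized Euler scheme for one dimensional SDEs with diffusion coefficient $|x|^a$, $a\in[1/2,1)$, \texttt{arXiv:1508.04573}.

\bibitem{bct} \textsc{M. Briani, L. Caramellino, G. Terenzi}, Convergence rate of Markov chains and hybrid numerical schemes to jump-diffusions with application to the Bates model, \textit{SIAM J. Numer. Anal.}, \textbf{59} (2021), pp. 477--502.

\bibitem{cow} \textsc{B. Chen, C.W. Oosterlee, H. van der Weide}, A low-bias simulation scheme for the SABR stochastic volatility model, \textit{Int. J. Theor. Appl. Finance}, \textbf{15} (2012).

\bibitem{ck} \textsc{P. Chigansky, F.C. Klebaner}, The Euler--Maruyama approximation for the absorption time of the CEV diffusion, \textit{Discrete Contin. Dyn. Syst. Ser. B}, \textbf{17} (2012), pp. 1455--1471.

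\bibitem{chk} \textsc{J. Choi, L. Hu, Y.K. Kwok}, Efficient and accurate simulation of the stochastic-alpha-beta-rho model, \texttt{arXiv:2408.01898}.

\bibitem{exact} Exact simulation of the SABR model: the general case, preprint, \texttt{arXiv:2612.15979}, 2026.

\bibitem{friedman} \textsc{A. Friedman}, \textit{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{gobet} \textsc{E. Gobet}, Weak approximation of killed diffusion using Euler schemes, \textit{Stochastic Process. Appl.}, \textbf{87} (2000), pp. 167--197.

\bibitem{gm} \textsc{E. Gobet, S. Menozzi}, Exact approximation rate of killed hypoelliptic diffusions using the discrete Euler scheme, \textit{Stochastic Process. Appl.}, \textbf{112} (2004), pp. 201--223.

\bibitem{ghj} \textsc{A. Gulisashvili, B. Horvath, A. Jacquier}, Mass at zero in the uncorrelated SABR model and implied volatility asymptotics, \texttt{arXiv:1502.03254}.

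\bibitem{guyon} \textsc{J. Guyon}, Euler scheme and tempered distributions, \textit{Stochastic Process. Appl.}, \textbf{116} (2006), pp. 877--904. Numbering as in \texttt{arXiv:0707.1243}.

\bibitem{hklw} \textsc{P.S. Hagan, D. Kumar, A.S. Lesniewski, D.E. Woodward}, Managing smile risk, \textit{Wilmott Magazine}, September 2002, pp. 84--108.

\bibitem{hr} \textsc{B. Horvath, O. Reichmann}, Dirichlet forms and finite element methods for the SABR model, \textit{SIAM J. Financial Math.}, \textbf{9} (2018), pp. 716--754.

\bibitem{ku} \textsc{T. Kruse, M. Urusov}, Approximating exit times of continuous Markov processes, \texttt{arXiv:1904.04344}.

\bibitem{lax} \textsc{P.D. Lax, R.D. Richtmyer}, Survey of the stability of linear finite difference equations, \textit{Comm. Pure Appl. Math.}, \textbf{9} (1956), pp. 267--293.

\bibitem{lieberman} \textsc{G.M. Lieberman}, \textit{Second Order Parabolic Differential Equations}, World Scientific, 1996.

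\bibitem{mn} \textsc{A. Mickel, A. Neuenkirch}, The weak convergence order of two Euler-type discretization schemes for the log-Heston model, \texttt{arXiv:2106.10926}.

\bibitem{tt} \textsc{D. Talay, L. Tubaro}, Expansion of the global error for numerical schemes solving stochastic differential equations, \textit{Stochastic Anal. Appl.}, \textbf{8} (1990), pp. 483--509.

\bibitem{wd} \textsc{Z. Wang, W. Deng}, Weak convergence rate of the Euler--Maruyama scheme, continuous approximations, and scaling limits of partially participating branching processes for SDEs with non-unique weak solutions, \texttt{arXiv:2612.33433}, 2026.

\end{thebibliography}
\end{document}
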